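# Bipartite graphs and digraphs with given degrees: all densities, all shapes, and the exponent 2/3

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liebenau and Wormald counted bipartite graphs and loopless digraphs whose degrees lie within $d^{\varphi}$ of their average $d$, for $\varphi<3/5$. Their theorem requires small density, superpolylogarithmic degrees, and parts of not too different sizes. We remove these three restrictions and extend the range to $\varphi<2/3$. For bipartite graphs, this exponent is best possible for their formula and for our refinement of it. As a special case we prove the Canfield–McKay conjecture on the asymptotic number of semiregular bipartite graphs.

## 1. Introduction

Let $2\le \ell\le n$. Let $\mathbf s\in\{0,\dots,n\}^\ell$ and $\mathbf t\in\{0,\dots,\ell\}^n$ both have sum $m$, where $0<m<\ell n$. Let $B(\mathbf s,\mathbf t)$ be the number of bipartite graphs with these degrees, that is, of $\ell\times n$ zero-one matrices with row sums $\mathbf s$ and column sums $\mathbf t$. Put
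$$s=\frac m\ell,\qquad t=\frac mn,\qquad \mu=\frac m{\ell n},\qquad w=\mu(1-\mu),$$
$$U=\frac{\sum_a(s_a-s)^2}{\ell nw},\qquad V=\frac{\sum_v(t_v-t)^2}{\ell nw},\qquad G=\binom{\ell n}{m}^{-1}\prod_a\binom n{s_a}\prod_v\binom \ell{t_v}.$$

### Previous results

The standard formula in this subject is
$$B(\mathbf s,\mathbf t)=G\exp\big(-\tfrac12(1-U)(1-V)+o(1)\big).\tag{1}$$

* **Sparse range.** Greenhill, McKay and Wang [6] found the asymptotics when $s_{\max}t_{\max}=o(m^{2/3})$. The analogue for loopless digraphs is due to Greenhill, Hasheminezhad, Iliffe and McKay [4].
* **Dense range.** Canfield, Greenhill and McKay [2] proved (1) for nearly square matrices with $w$ at least of order $1/\log n$ and degree deviations $O(n^{1/2+\varepsilon})$. Greenhill and McKay [5] treated digraphs. Barvinok and Hartigan [1] gave a maximum-entropy formula for dense "tame" sequences.
* **Intermediate range.** Liebenau and Wormald [8, Theorem 1.1] proved (1) and its digraph analogue when $|s_a-s|\le s^\varphi$ and $|t_v-t|\le t^\varphi$, with $1/2<\varphi<3/5$. They require that $\mu$ is below a small constant, that the degrees are superpolylogarithmic, and that $st^{5\varphi-4}\to0$. The last condition forces $n=o(\ell^{3/2})$. Their error is $O(\ell^{-1/2}\log^2\ell+st^{5\varphi-4})$.

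Even the semiregular case $U=V=0$ has remained incomplete. Canfield and McKay [3] conjectured that $B\sim G\,(1-1/\ell)^{(\ell-1)/2}$ as $n\to\infty$, for all $\ell$ and all densities. Besides the ranges above, this is known for $\ell=O((wn)^{1/2-\varepsilon})$ [3]. Hasheminezhad and McKay [7] list the known cases and note that, for example, $\mu=1/2$, $\ell=n^{2/3}$ is missing.

### New results

Define
$$\rho=\frac{\ell-V}{\ell-1},\qquad \Phi=-\frac{\ell-1}2\log\rho-\frac{\ell U}2\Big(\frac1\rho-1\Big).$$
In the next two theorems, $n$ exceeds an absolute constant and the implied constants are absolute. In particular, $\ell$ need not grow.

**Theorem 1.** Suppose $n\le m\le \ell n-n$ and $\rho\ge1/2$. Let $\alpha\ge\log n$ and $\beta\ge1$ satisfy $|s_a-s|\le\alpha\sqrt{nw}$ and $|t_v-t|\le\beta\sqrt{\ell w}$ for all $a,v$. If
$$\mathcal E:=\frac{\alpha^4\beta^2}{n}+\frac{\alpha^3\beta^3}{\sqrt{\ell n}}\le2,$$
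then $B(\mathbf s,\mathbf t)=G\exp(\Phi+O(\mathcal E))$.

The condition on $m$ holds whenever no column is empty or full. To compare with (1), note that $\ell(1/\rho-1)=V-1+V(V-1)/(\ell-V)$. For $\rho\ge1/2$ this gives
$$\Phi=-\frac12(1-U)(1-V)-\frac{UV(V-1)}{2(\ell-V)}+O\Big(\frac{(1+V)^2}{\ell}\Big).\tag{2}$$

**Theorem 2.** Let $\ell=n$, $n\le m\le n(n-2)$ and $\Lambda=s(1-s/(n-1))$. Suppose $|s_a-s|,|t_a-s|\le\alpha\sqrt\Lambda$ for all $a$, where $\log n\le\alpha\le n^{1/6}$. The number of loopless digraphs with out-degrees $\mathbf s$ and in-degrees $\mathbf t$ is
$$\frac{\prod_a\binom{n-1}{s_a}\binom{n-1}{t_a}}{\binom{n(n-1)}m}
\exp\bigg(-\frac12\Big(1-\frac{\sum_a(s_a-s)^2}{n\Lambda}\Big)\Big(1-\frac{\sum_a(t_a-s)^2}{n\Lambda}\Big)-\frac{\sum_a(s_a-s)(t_a-s)}{n\Lambda}+O\Big(\frac{\alpha^3}{\sqrt n}\Big)\bigg).$$

The first corollary contains the main theorem of [8].

**Corollary 3.** Fix $1/2<\varphi<2/3$. Let $n\to\infty$ with $5\le\ell\le n$ and $n\le m\le\ell n/2$. Suppose $|s_a-s|\le s^\varphi$ and $|t_v-t|\le t^\varphi$ for all $a,v$. Then
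$$B(\mathbf s,\mathbf t)=G\exp\big(\Phi+O((\ell n)^{3\varphi-2})\big).$$
Replacing $\Phi$ by $-\frac12(1-U)(1-V)$ adds an error $O(s^{2\varphi-1}t^{4\varphi-2}/\ell)$. For $\ell=n$, the digraph formula holds with error $O(n^{3\varphi-2})$.

For $\varphi<3/5$, each of these errors is $O(st^{5\varphi-4})$. Densities above $1/2$ follow by complementation.

**Corollary 4 (the Canfield–McKay conjecture).** Uniformly for $2\le\ell\le n$ and integers $s,t$ with $\ell s=nt$ and $1\le t\le\ell-1$, the number of $\ell\times n$ zero-one matrices with all row sums $s$ and all column sums $t$ is
$$\frac{\binom ns^\ell\binom\ell t^n}{\binom{\ell n}{nt}}\Big(1-\frac1\ell\Big)^{(\ell-1)/2}\Big(1+O\Big(\frac{\log^4n}{\sqrt{\ell n}}\Big)\Big)\qquad(n\to\infty).$$

Let $\mathcal D$ be the law of the degree sequence of a uniform bipartite graph with $m$ edges. Let $\mathcal B$ be the law of $\ell$ variables $\mathrm{Bin}(n,\mu)$ and $n$ variables $\mathrm{Bin}(\ell,\mu)$, all independent, conditioned on each group having sum $m$. These laws were compared in [8, 10] under restrictions on the part sizes.

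**Corollary 5.** Fix $A>0$. Uniformly for $2\le\ell\le n$, $n\le m\le\ell n-n$ and all events $\mathcal A$,
$$\mathbb P_{\mathcal D}(\mathcal A)=\Big(1+O\Big(\frac{\log^6n}{\sqrt{\ell n}}\Big)\Big)\mathbb P_{\mathcal B}(\mathcal A)+O(n^{-A}).$$

**Proposition 6 (sharpness).** Let $\ell=n$ be even, $\mu=1/2$, and $\omega\to\infty$ arbitrarily slowly. There are sequences with all degrees within $\omega n^{2/3}$ of $n/2$ for which both $\Phi$ and $-\frac12(1-U)(1-V)$ equal $\log(B/G)+32+o(1)$.

Our theorems do not subsume the strongly irregular sparse or dense cases of [1, 4, 6].

### Method

Following Liebenau and Wormald [8, 9], we estimate ratios of counts for adjacent degree sequences by a self-improving argument, and then normalise. Our recursion is different. It passes between these ratios and the covariances within a random column, using the identity (12). It contracts by a factor $O(n^{-1/4})$ at every density, whereas the factor in [8] is $O(\mu)$. Only row sums are varied, so the column sums may be small.

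We also use three standard devices: simple switchings (as in [8]), the resampling of two rows familiar from the curveball Markov chain, and an exchangeable-pair identity in the style of Stein.

## 2. Set-up

Assume the hypotheses of Theorem 1. By complementation we may take $\mu\le1/2$, so that $\mu/2\le w\le\mu$ and $1\le t\le s$. Put
$$\delta=\alpha\sqrt{\mu/n},\quad \eta=\beta/\sqrt t,\quad \tau=1+\eta,\quad \zeta=\delta\eta+\delta^2/\mu,\quad \varepsilon_0=\eta^2\zeta.$$
Then $|s_a-s|\le n\delta$ and $|t_v-t|\le\eta t$. We have $\delta\eta=\alpha\beta/\sqrt{\ell n}$ and $\delta^2/\mu=\alpha^2/n$, so the hypotheses give
$$\begin{gathered}n\delta=\alpha\sqrt s\ge\log n,\qquad \delta\tau=O(n^{-1/4}),\qquad \tau=O(\sqrt n),\qquad \eta^2\ge1/t\ge1/n,\\
\tau(\log n)/n\le\zeta=o(1),\qquad n^{-2}\le\varepsilon_0\le1,\qquad \ell n\delta^2\varepsilon_0=\mathcal E.\end{gathered}\tag{3}$$
We use these relations freely.

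Let $\sigma^2=n^{-1}\sum_v(t_v-t)^2$ and
$$g=\frac{1-\rho}{w}=\frac{\sigma^2-\ell w}{\ell(\ell-1)w^2}.$$
The average of $|t_v-t|$ is at most $2t$, so $\sigma^2\le t^2\min(\eta^2,2\eta)$. Also $1/t\le\min(\eta,\eta^2)$. Hence
$$g=O(\min(\eta,\eta^2)),\qquad g^2=O(\eta^3).\tag{4}$$

We treat two settings together: the *bipartite setting*, where we put $\iota=0$, and the *diagonal setting*, where we put $\iota=1$. In the diagonal setting we also assume $\ell=n$ and $\beta=\alpha\le n^{1/6}$, so that $\delta=\mu\eta$.

**Instances.** An *instance* consists of:

* a set $W\subseteq[n]$ of $n'$ columns, which keep their sums $t_v$;
* nonnegative integer row sums $r=(r_a)_{a\in[\ell]}$ with $\sum_a r_a=\sum_{v\in W}t_v$;
* a set $F$ of forbidden diagonal cells $(v,v)$ with $v\in W$, where $F=\emptyset$ in the bipartite setting.

The instance has *level $K$* if $n'\ge n-K\log n$ and $|r_a-s|\le Kn\delta$ for all $a$.

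Statements about instances are asserted for every fixed $K$, uniformly over instances of level $K$, with $n$ large and implied constants depending on $K$. Deleting $O(\log n)$ columns together with their contents raises the level by $O(1)$. Only boundedly many levels are used, so the final constants are absolute.

Let $N(r)$ be the number of matrices realising the instance, and let $X$ be a uniformly random one. We identify the column $X_v$ with a set of rows. Write $c_{ab}=\sum_vX_{av}X_{bv}$ and
$$p_a=r_a/n',\qquad q_a=1-p_a,\qquad w_a=p_aq_a,\qquad L=\{a:p_a>0\}.$$
Then $p_a=\mu+O(\delta)$ and $\sum_ap_a=t(1+O(\delta\eta))$.

A *move* replaces $r$ by $r'=r+e_a-e_b$, where $a\ne b$ and $r_b\ge1$. Its *parameters* are
$$x=\frac{r_a+1}{n'+1},\qquad y=\frac{r_b}{n'+1}.$$

## 3. A priori estimates

**Lemma 7.** Every instance has $N(r)>0$, and $\mathbb Ec_{ab}\le\frac45r_a$ for $a\ne b$. For every move,
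$$\frac y{5x}\le \frac{N(r')}{N(r)}\le\frac{5y}x.$$

*Proof.* First assume $N(r)>0$. Let $Y_{ba}$ count the columns $v$ with $X_{bv}=1$, $X_{av}=0$ and $(a,v)\notin F$. We claim that
$$\mathbb EY_{ba}\ge r_b/5.\tag{5}$$

*Case 1: $\delta\le n^{-1/8}\mu$.* Here $\log n\le n\delta=o(s)$. Let $a,b,d$ be distinct rows. Condition on all rows except $b,d$, and on the at most two columns with a forbidden cell in row $b$ or $d$. Among the remaining columns that contain exactly one of $b,d$, those containing $b$ form a uniform subset of a fixed size. So $X_{bv}-X_{dv}$ has the same conditional mean in all of these columns. It follows that
$$|\mathbb Ec_{ab}-\mathbb Ec_{ad}|\le|r_b-r_d|+4.$$
Thus all the numbers $r_b-\mathbb Ec_{ab}$ agree up to $o(s)$. Their average over ordered pairs is
$$\sum_{v\in W}\frac{t_v(\ell-t_v)}{\ell(\ell-1)}=nw\rho-O(\log n)\ge s/4-o(s).$$
Since $Y_{ba}\ge r_b-c_{ab}-1$ and $r_b\sim s$, (5) follows.

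*Case 2: $\delta>n^{-1/8}\mu$.* Here $r_{\max}t_{\max}=O(m(\mu+\delta)\tau)=o(m)$, and $X$ has $m-o(m)$ ones. Condition on row $b$. Given a one at $(a,v)$, there are $m-o(m)$ ones $(d,u)$ with $d\ne b$ for which $(a,u)$ and $(d,v)$ are allowed zeros. Switch these four entries. Each resulting matrix arises in at most $r_at_v$ ways, so
$$\mathbb P(X_{av}=1\mid\text{row }b)\le(1+o(1))r_at_{\max}/m=o(1).$$
Hence $\mathbb Ec_{ab}=o(r_b)$. Interchanging $a$ and $b$ also gives $\mathbb P(X_{bv}=1)=o(r_b)$ for each $v$, which accounts for a possible forbidden cell in row $a$. This proves (5).

The bound on $\mathbb Ec_{ab}$ follows from (5) with $a,b$ interchanged. Moving a one from row $b$ to row $a$ within a column and double counting gives
$$N(r)\,\mathbb E_rY_{ba}=N(r')\,\mathbb E_{r'}Y_{ab}.$$
So $N(r')>0$, and (5) gives the ratio bounds.

Finally, given $W$ and $F$, choose the columns independently and uniformly among allowed sets of the right sizes. Each row sum is a sum of independent indicators with mean $s+O(\log n)$. By Chernoff's bound, for a large constant $K'\ge K$,
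$$\text{the resulting instance has level }K'\text{ with probability at least }1-n^{-2}.\tag{6}$$
Any two row-sum vectors of level $K'$ are joined by moves within that level. Hence all of them are realisable. ∎

Ratios of counts determine the law of a column. Let $a,b\in L$ be distinct, let $T\subseteq L\setminus\{a,b\}$ have size $t_v-1$, and suppose all these rows are allowed in column $v$. Writing $N^-$ for counts with column $v$ deleted, and $T+a$ for $T\cup\{a\}$, we have
$$\frac{\mathbb P(X_v=T+b)}{\mathbb P(X_v=T+a)}=\frac{N^-(r-1_T-e_b)}{N^-(r-1_T-e_a)}.\tag{7}$$
The right side is the ratio for a move whose parameters are exactly $(x,y)=(p_a,p_b)$, whatever $v$ and $T$ are.

**Lemma 8.** For $v\in W$, $A\subseteq L$ and $a\in L\setminus A$,
$$\mathbb P(A+a\subseteq X_v)=O(\tau p_a)\,\mathbb P(A\subseteq X_v).$$

*Proof.* If $\tau p_{\max}>1/4$, then $\tau p_a\ge1/4-O(\delta\tau)$ and the claim is trivial. Otherwise, we may assume $a$ is allowed in column $v$. For each allowed $b\in L$, (7) and Lemma 7 give
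$$p_b\,\mathbb P(A+a\subseteq X_v,\ b\notin X_v)\le5p_a\,\mathbb P(A+b\subseteq X_v).$$
Summing over $b$,
$$\Big(\sum_bp_b-(t_v+1)p_{\max}\Big)\mathbb P(A+a\subseteq X_v)\le5p_at_v\,\mathbb P(A\subseteq X_v).$$
Since $t_v+1\le2\tau t$, the bracket is at least $t/3$. ∎

Let $Z$ be a uniformly chosen column of $X$, with indicators $Z_a$. Then $\mathbb EZ_a=p_a$ exactly. For $a\in L$ and $A\subseteq L$ put
$$\xi_a=\frac{Z_a-p_a}{w_a},\qquad \xi_A=\prod_{a\in A}\xi_a.$$
We have $|\xi_a|\le Z_a/p_a+3$. For nonempty $A$ of bounded size, Lemma 8 gives
$$\mathbb E\prod_{a\in A}\Big(\frac{X_{av}}{p_a}+3\Big)=O(\tau^{|A|}),\qquad \mathbb E\prod_{a\in A}\Big(\frac{Z_a}{p_a}+3\Big)=O(\tau^{|A|-1}).\tag{8}$$

The estimate that we shall improve repeatedly is the following.

> **H$(\varepsilon)$:** at every fixed level, $\mathbb E\,\xi_a\xi_b=g+O(\varepsilon)$ for all distinct $a,b\in L$.

By (4) and (8), H$(\tau)$ holds.

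## 4. From covariances to ratios

Throughout this section assume H$(\varepsilon)$, where $\varepsilon_0\le\varepsilon=O(\tau)$. Define
$$R_1(x,y)=\frac{1-x(1-y)g}{1-y(1-x)g},\qquad R(x,y)=\frac{y(1-x)}{x(1-y)}R_1(x,y).$$
For $x,y=\mu+O(\delta)$, the numerator and denominator of $R_1$ are both $\rho+O(\delta|g|)=\rho+o(1)$.

**Lemma 9.** If rows $a,b$ contain no forbidden cell, then $N(r')/N(r)=R(x,y)e^{O(\delta\varepsilon)}$.

*Proof.* Reversing a move interchanges $x$ and $y$, and $R(y,x)=1/R(x,y)$. The case $x=y$ holds by symmetry. So assume $r_a\ge r_b\ge1$.

Fix all other rows in a way that can be completed for $r$. They determine $c=c_{ab}$. The numbers of completions for $r$ and $r'$ are $\binom{r_a+r_b-2c}{r_b-c}$ and $\binom{r_a+r_b-2c}{r_b-1-c}$. Every choice that can be completed for $r'$ can also be completed for $r$. Therefore
$$\frac{N(r')}{N(r)}=\mathbb E\frac{r_b-c}{r_a+1-c}=\frac{r_b-(r_a+1-r_b)(\Psi-1)}{r_a+1},\qquad \Psi:=\mathbb E\frac{r_a+1}{r_a+1-c}.\tag{9}$$

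Call an instance a *child* if it is obtained by deleting one column containing both $a$ and $b$, together with its contents. In the identity
$$\Psi-1=\sum_v\mathbb E\frac{X_{av}X_{bv}}{r_a-(c-1)},$$
condition the $v$th term on $X_v$. This gives
$$\Psi=1+\frac{\mathbb Ec}{r_a}\,\overline\Psi,\tag{10}$$
where $\overline\Psi$ is a weighted average of the values of $\Psi$ at the children.

Put $J=\min(r_b,\lceil25\log n\rceil)$ and $z=1+(1-x)(1-y)g$. For $0\le j\le J$ let
$$\psi_j=\frac{n'+1-j}{n'+1-j-(r_b-j)z}.$$
The denominator is $n((1-\mu)\rho+O(\delta\tau))$, which has order $n$. So $\psi_j=O(1)$. For $j<J$,
$$\psi_j-1=\frac{(r_b-j)z}{n'-j-(r_b-j)z+1},\qquad \frac{(r_b-j)z}{n'-j}\psi_{j+1}=\frac{(r_b-j)z}{n'-j-(r_b-j)z+z}.$$
These two quantities differ by $O(r_b|z||z-1|/n^2)=O(r_b\tau\eta^2/n^2)=O(\varepsilon r_b/n)$.

In any instance with $a,b\in L$ we have $\mathbb Ec/r_a=p_b(1+q_aq_b\mathbb E\xi_a\xi_b)$. In a descendant of generation $j<J$, H$(\varepsilon)$ and $|g|(\log n)/n=O(\varepsilon_0)$ show that this coefficient equals
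$$\frac{r_b-j}{n'-j}\,(z+O(\varepsilon)).$$
By Lemma 7 it also lies in $[0,4/5]$. Let $E_j$ be the maximum of $|\Psi-\psi_j|$ over generation $j$, or $0$ if that generation is empty. Then (10) gives
$$E_j\le\tfrac45E_{j+1}+O(\varepsilon r_b/n).$$
If $J=r_b$ then $E_J=0$. Otherwise $E_J=O(n)$ and $(4/5)^J\le n^{-5}$. In both cases
$$\Psi=\frac1{1-yz}+O(\varepsilon r_b/n).$$
Since $r_a+1-r_b=O(n\delta)$, substitution in (9) yields
$$\frac{N(r')}{N(r)}=\frac yx\cdot\frac{1-xz}{1-yz}\,(1+O(\delta\varepsilon)).$$
Finally, $1-xz=(1-x)(1-x(1-y)g)$, and symmetrically for $1-yz$. ∎

The next lemma is needed only for digraphs. Let $f_a\in\{0,1\}$ be the number of forbidden cells in row $a$.

**Lemma 10.** In the diagonal setting, every move satisfies
$$\frac{N(r')}{N(r)}=R(x,y)\exp\Big(\frac{f_b-f_a}{n(1-\mu)}+O\Big(\delta\varepsilon+\frac\eta n\Big)\Big).$$

*Proof.* Consider the $f_a+f_b$ columns with a forbidden cell in row $a$ or $b$. Fix a filling of these columns, and let $N_*$ count its completions. Suppose the filling puts $i$ ones in row $b$ and $j$ ones in row $a$. Then $i\le f_a$ and $j\le f_b$.

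Put $n''=n'-f_a-f_b$ and $\lambda(k)=k/(n''+1-k)$. Applying Lemma 9 to the remaining columns gives
$$N_*(r')\,\lambda(r_a+1-j)=N_*(r)\,\lambda(r_b-i)\,R_1(x,y)\,e^{O(\delta\varepsilon+\eta/n)}.$$
Here we used that changing $x,y$ by $O(1/n)$ changes $\log R_1$ by $O(|g|/n)$. If a residual row sum for $r$ or $r'$ is negative, both sides vanish.

For $k\in\{r_b,r_a+1\}$ we have
$$\frac{\lambda(k-1)}{\lambda(k)}=1-\frac{n''+1}{k(n''+2-k)}=1-\frac{1+O(\delta)}{k(1-\mu)}.$$
Also $\lambda(r_b)/\lambda(r_a+1)=\frac{y(1-x)}{x(1-y)}e^{O(\delta/n)}$. Summing over fillings therefore gives
$$\frac{N(r')}{N(r)}=R(x,y)\,\frac{1-\dfrac{(1+O(\delta))\,\mathbb P_r(i=1)}{r_b(1-\mu)}}{1-\dfrac{(1+O(\delta))\,\mathbb P_{r'}(j=1)}{(r_a+1)(1-\mu)}}\;e^{O(\delta\varepsilon+\eta/n)}.\tag{11}$$
It now suffices to show that, in every instance, each allowed cell $(b,u)$ satisfies $\mathbb P(X_{bu}=1)=p_b(1+O(\eta))$.

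For $\eta>1$ this is Lemma 8. For $\eta\le1$, (11) and Lemma 8 show that every move has ratio $(y/x)e^{O(\delta)}$. Write $P_b=\mathbb EX_{bu}$ and $P_{bd}=\mathbb EX_{bu}X_{du}$. By (7), distinct allowed rows $b,d\in L$ satisfy
$$p_d(P_b-P_{bd})=p_b(P_d-P_{bd})(1+O(\delta)).$$
With Lemma 8, this gives $p_dP_b=p_bP_d+O(\delta p_bp_d)$. Sum over allowed $d$, for which $\sum p_d=t(1+O(\delta))$. We obtain $P_b=p_b(t_u/t+O(\delta))=p_b(1+O(\eta))$. ∎

## 5. From ratios to covariances

Until the end of Lemma 11, let $p_a=\mu+O(\delta)$ be any nonnegative numbers, and let $Z$ be any random subset of $L=\{a:p_a>0\}$. Define $q_a,w_a,\xi_a$ as before, and fix $\gamma\in\{0,g\}$. Checking the four values of $(Z_a,Z_b)$ proves the identity
$$\begin{aligned}\Xi_{ab}&:=Z_a(1-Z_b)\Big(\frac1{p_aq_b}-\gamma\Big)-Z_b(1-Z_a)\Big(\frac1{p_bq_a}-\gamma\Big)\\&\phantom{:}=(1-w_a\gamma)\xi_a-(1-w_b\gamma)\xi_b+(p_a-p_b)(\xi_a\xi_b-\gamma).\end{aligned}\tag{12}$$
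With all indices in $L$, and empty maxima equal to zero, define
$$M_k=\max_{|A|=k}|\mathbb E\xi_A|,\qquad D_k=\max_{|A|=|A'|=k}|\mathbb E\xi_A-\mathbb E\xi_{A'}|,\qquad \Theta_k=\max_{\substack{|C|=k-1\\ a\ne b,\ a,b\notin C}}|\mathbb E\,\Xi_{ab}\xi_C|.$$
Multiply (12) by $\xi_C$ and take expectations. We have $1-w_a\gamma=1-w\gamma+O(\delta|\gamma|)$ and $1-w\gamma\ge1/2$. Any two $k$-sets are joined by at most $k$ single exchanges. Hence, for bounded $k\ge1$,
$$D_k=O\big(\delta|\gamma|(M_{k-1}+M_k)+\delta M_{k+1}+\Theta_k\big).\tag{13}$$

**Lemma 11.** Suppose $\eta\le1$, $\sum p_a\sim t$, and $|Z|=\sum p_a+O(\eta t)$ always. Suppose also that $M_k=O(1)$ and $\Theta_k=O(\theta)$ for $1\le k\le8$. Then
$$M_2=O(\eta^2+\theta),\qquad M_3=O(\eta^3+\delta\eta^2+\theta).$$

*Proof.* Let $2\le k\le\min(7,|L|)$ and $w_A=\prod_{a\in A}w_a$. The sum $\sum_{|A|=k}w_A\xi_A$ is the $k$th elementary symmetric function of the numbers $Z_a-p_a$. Their first power sum is $O(\eta t)$. For $j\ge2$, their $j$th power sum is $O(t)=O((\eta t)^j)$. By Newton's identities, $\sum_{|A|=k}w_A\xi_A=O((\eta t)^k)$.

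Next, $\sum_{|A|=k}w_A=\Omega(t^k)$. Indeed, if $\ell\le n^{1/8}$, then $\delta=o(\mu)$ and every $w_a\sim w$. Otherwise $\max w_a=o(t)$, while $\sum w_a\ge t/3$.

So a weighted average of the numbers $\mathbb E\xi_A$ is $O(\eta^k)$. By (13) and (4),
$$M_k=O(\eta^k+\delta\eta^2+\delta M_{k+1}+\theta)\qquad(2\le k\le7),$$
which is also trivially true if $k>|L|$. Downward induction from $M_8=O(1)$ gives $M_k=O(\eta^k+\delta\eta^2+\theta+\delta^{8-k})$. Finally, $\delta^4=O(1/n)=O(\eta^2)$. ∎

**Proposition 12.** H$(\varepsilon_0+\iota\tau^2/n)$ holds.

*Proof.* Assume H$(\varepsilon)$ with $\varepsilon_0\le\varepsilon=O(\tau)$, and put $\theta=\delta\varepsilon+\iota\tau/n$. We prove H$(\varepsilon_0+\tau\theta)$. Starting from H$(\tau)$, ten such steps finish the proof, because $(\delta\tau)^{10}\tau=O(n^{-2})$.

Let $Z$ be the random column of an instance, and take $\gamma=g$. Note that $M_1=0$.

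*The covariances are nearly equal.* By Lemmas 9 and 10, the ratio (7) equals
$$R(p_a,p_b)e^{O(\theta)}=\frac{(p_aq_b)^{-1}-g}{(p_bq_a)^{-1}-g}\,e^{O(\theta)}.$$
So, in a column where $a$ and $b$ are allowed, the contributions of $T+a$ and $T+b$ to $\mathbb E\,\Xi_{ab}\xi_C$ cancel up to relative error $O(\theta)$. Since $(p_aq_b)^{-1}-g=O(1/p_a)$, these columns contribute $O(\theta\tau^{|C|})$ in total, by the second bound in (8). There are at most $2\iota$ other columns. They contribute $O(\iota\tau^{|C|+1}/n)$, by the first bound in (8). Thus $\Theta_k=O(\theta\tau^{k-1})$.

If $\eta>1$, then (8) and (13) give $D_2=O(\delta\tau^2+\tau\theta)$. If $\eta\le1$, then Lemma 11 and (13) give $D_2=O(\delta\eta^3+\delta^2\eta^2+\theta)$. In both cases
$$D_2=O(\varepsilon_0+\tau\theta).\tag{14}$$

*Their average is known.* We have the exact relation
$$\sum_{a\ne b}w_aw_b\,\mathbb E\xi_a\xi_b=\operatorname{Var}|Z|-\sum_aw_a.$$
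The variable $|Z|$ is $t_v$ for a uniform $v\in W$, so $\operatorname{Var}|Z|=\sigma^2+O(\eta^2t^2(\log n)/n)$. From $w_a=w+(1-2\mu)(p_a-\mu)-(p_a-\mu)^2$ we get $\sum w_a=\ell w(1+O(\zeta))$. The right side above is therefore $\sigma^2-\ell w+O(t^2\varepsilon_0)$. Moreover,
$$\sum_{a\ne b}w_aw_b=\Big(1-\frac1\ell\Big)\Big(\sum_aw_a\Big)^2+O(\ell\delta^2)=\ell(\ell-1)w^2(1+O(\zeta)).$$
Hence a weighted average of the numbers $\mathbb E\xi_a\xi_b$ is $g+O(\varepsilon_0)$. Together with (14), this proves H$(\varepsilon_0+\tau\theta)$. ∎

## 6. Proof of Theorem 1

For $\kappa\in[-1/\ell,1]$ put $h=\kappa/(nw)$. For $r\in\{0,\dots,n\}^\ell$ with sum $m$, define
$$\nu_\kappa(r)=\binom{\ell n}m^{-1}\prod_a\binom n{r_a}e^{-h(r_a-s)^2/2},\qquad Q(\kappa)=\sum_r\nu_\kappa(r).$$
Thus $Q(0)=1$.

**Lemma 13.** Under the probability measure $\nu_\kappa/Q(\kappa)$, we have $\|r_a-s\|_k=O(k\sqrt s)$ uniformly for $k\ge2$. Moreover,
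$$\log Q(\kappa)=-\frac{\ell-1}2\log(1+\kappa)+O\Big(\frac{\ell|\kappa|}n+\frac{\ell\kappa^2}{\sqrt s}\Big).$$

*Proof.* Since $\ell w\ge1/2$, we have $-h\le2/n$. For $0<j<n$, the second difference of $\log\binom nj-h(j-s)^2/2$ at $j$ is therefore at most
$$-\frac1{j+1}-\frac1{n-j+1}+\frac2n\le-\frac1{3(j+1)}.$$
Fix $a\ne b$ and put $\Delta=r_a-r_b$. Given $S=r_a+r_b$, the law of $r_a$ is proportional to $\exp(-(j-S/2)^2/(6(S+1)))$ times a log-concave function symmetric about $S/2$. That function is nonincreasing in $|j-S/2|$, so comparison with the discrete Gaussian gives
$$\|\Delta\|_k=O\big(\sqrt{k\,\|S+1\|_k}\big).$$
Let $u=\|r_a-s\|_k$. Since $r_a-s=\ell^{-1}\sum_b(r_a-r_b)$, we get $u\le\|\Delta\|_k=O(\sqrt{k(s+u)})$. Hence $u=O(k\sqrt s)$.

For the second claim let $\Gamma(u)=2/(1+e^u)$. Then $\Gamma(u)/\Gamma(-u)=e^{-u}$, and $\Gamma(u)=1-u/2+O(u^2)$ on all of $\mathbb R$. For $r'=r+e_a-e_b$,
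$$\nu_\kappa(r)\,r_b(n-r_a)\,\Gamma(h(\Delta+1))=\nu_\kappa(r')\,r'_a(n-r'_b)\,\Gamma(-h(\Delta+1)).$$
So the left side is invariant under the involution $(r_a,r_b)\mapsto(r_b-1,r_a+1)$, which negates $\Delta+1$. Consequently
$$\mathbb E\big[(\Delta+1)\,r_b(n-r_a)\,\Gamma(h(\Delta+1))\big]=0.$$
By exchangeability and the moment bounds,
$$\begin{aligned}\mathbb E[(\Delta+1)r_b(n-r_a)]&=n^2w-\tfrac n2\mathbb E\Delta^2+O(s),\\
\mathbb E[(\Delta+1)^2r_b(n-r_a)]&=n^2w\,\mathbb E\Delta^2+O(ns^{3/2}),\\
\mathbb E[|\Delta+1|^3r_b(n-r_a)]&=O(ns^{5/2}).\end{aligned}$$
Expanding $\Gamma$ and using $h=O(|\kappa|/s)$, we obtain
$$(1+\kappa)\,\mathbb E\Delta^2=2nw+O(s/n+|\kappa|\sqrt s).$$
Since $\mathbb E\sum_a(r_a-s)^2=\frac{\ell-1}2\mathbb E\Delta^2$,
$$\frac{d}{d\kappa}\log Q=-\frac{\ell-1}{4nw}\mathbb E\Delta^2=-\frac{\ell-1}{2(1+\kappa)}+O\Big(\frac\ell n+\frac{\ell|\kappa|}{\sqrt s}\Big).$$
Integrating from $0$ proves the lemma. ∎

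Now take $\kappa=1/\rho-1=wg/\rho$. This lies in $[-1/\ell,1]$, and $h=g/(n\rho)$. By (4),
$$\ell|\kappa|/n=O(\beta^2/n),\qquad \ell\kappa^2/\sqrt s=O(\ell\mu^2\eta^3/\sqrt s)=O(\beta^3/\sqrt{\ell n}).$$
Hence $Q(\kappa)=\rho^{(\ell-1)/2}e^{O(\mathcal E)}$.

Work in the bipartite setting with $W=[n]$. For any move, the mean value theorem and (4) give
$$\log R_1(x,y)=-\frac{(x-y)g}{\rho+O(\delta|g|)}=-h(r_a+1-r_b)+O(\delta\varepsilon_0).$$
By Proposition 12 and Lemma 9, therefore,
$$\frac{N(r')}{N(r)}=\frac{\nu_\kappa(r')}{\nu_\kappa(r)}e^{O(\delta\varepsilon_0)}.$$
Every $r$ of level $K\ge1$ is reached from $\mathbf s$ by $O(\ell n\delta)$ moves within that level. Since $\ell n\delta^2\varepsilon_0=\mathcal E$,
$$N(r)=\frac{B(\mathbf s,\mathbf t)}{\nu_\kappa(\mathbf s)}\,\nu_\kappa(r)\,e^{O(\mathcal E)}.$$

Sum this over all $r$ of level $K$, for a large absolute constant $K$. By (6), the sum of $N(r)$ is $(1-O(n^{-2}))\prod_v\binom\ell{t_v}$. By Lemma 13 with $k=3\log n$ and Markov's inequality, the sum of $\nu_\kappa(r)$ is $(1-O(n^{-2}))Q(\kappa)$. Thus
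$$B(\mathbf s,\mathbf t)=\frac{\nu_\kappa(\mathbf s)}{Q(\kappa)}\prod_v\binom\ell{t_v}\,e^{O(\mathcal E)}=G\,\rho^{-(\ell-1)/2}\,e^{-\kappa\ell U/2+O(\mathcal E)}.\qquad∎$$

## 7. Proof of Theorem 2

The statement is invariant under complementing the digraph, so assume $s\le(n-1)/2$. Then $\Lambda\le nw=\Lambda(1+O(1/n))$. Taking $\beta=\alpha$ gives $V\le\alpha^2$ and $\mathcal E\le2$, so we are in the diagonal setting. Put $\chi=\alpha/\sqrt n$, and note that
$$\mu\eta^2=\delta^2/\mu=\chi^2,\qquad \delta=\mu\eta\le\chi,\qquad \chi\eta\le1.$$
By Proposition 12, H$(\eta^2)$ holds.

The number of loopless digraphs is $B(\mathbf s,\mathbf t)\prod_{k=1}^n(1-\pi_k)$. Here $\pi_k=\mathbb P(X_{kk}=1)$ in the instance with $W=[n]$, $r=\mathbf s$ and $F=\{(a,a):a<k\}$.

Fix $k$, and put $\hat p_a=s_a/(n-f_a)$. By Lemma 10, the ratio (7) for column $k$ is
$$\frac{\hat p_b(1-\hat p_a)}{\hat p_a(1-\hat p_b)}\,e^{O(\theta)},\qquad \theta=\delta\eta^2=\eta\chi^2.$$
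Apply the notation of Section 5 to $Z=X_k$, the numbers $\hat p_a$, and $\gamma=0$. Column $k$ has no forbidden cell. The cancellation used in Proposition 12, with the first bound in (8), gives $\Theta_j=O(\theta\tau^j)$.

We have $M_2=O(\eta^2)$, by (8) if $\eta>1$ and by Lemma 11 if $\eta\le1$. So (13) gives $D_1=O(\tau\eta\chi^2)$.

Write $x_k=s_k/n-\mu$ and $y_k=t_k/n-\mu$, which are both $O(\delta)$. With $\hat w_a=\hat p_a(1-\hat p_a)$,
$$\sum_{a\in L}\hat w_a\mathbb E\xi_a=t_k-\sum_a\hat p_a=ny_k-\frac{(k-1)\mu}n+O(\delta),\qquad \sum_a\hat w_a=nw(1+O(\chi^2)).$$
Therefore every $a\in L$ satisfies
$$\mathbb E\xi_a=\frac{y_k}w-\frac{k-1}{n^2(1-\mu)}+O(\tau\eta\chi^2).$$

If $s_k>0$, then $1-\pi_k=(1-\hat p_k)(1-\hat p_k\mathbb E\xi_k)$, where $\hat p_k=\mu+x_k\le\mu\tau$. Since $\mu\tau^2\eta=O(\mu\eta+\mu\eta^3)=O(\chi)$, we get
$$\frac{1-\pi_k}{1-s_k/n}=1-(\mu+x_k)\Big(\frac{y_k}w-\frac{k-1}{n^2(1-\mu)}\Big)+O(\chi^3).$$
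This also holds trivially if $s_k=0$. The right side equals
$$\frac{1-t_k/n}{1-\mu}\exp\Big(-\frac{x_ky_k}w+\frac{\mu(k-1)}{n^2(1-\mu)}+O(\chi^3)\Big).$$
Multiplying over $k$ gives
$$\prod_k(1-\pi_k)=\frac{\prod_k(1-s_k/n)(1-t_k/n)}{(1-\mu)^n}\exp\Big(\frac\mu{2(1-\mu)}-\frac{\sum_kx_ky_k}{w}+O\Big(\frac{\alpha^3}{\sqrt n}\Big)\Big).$$
Now $\binom nj(1-j/n)=\binom{n-1}j$, and
$$\frac{\binom{n^2}m}{\binom{n^2-n}m}=\prod_{i=0}^{n-1}\frac{n^2-i}{n^2-m-i}=(1-\mu)^{-n}\exp\Big(\frac\mu{2(1-\mu)}+O\Big(\frac1n\Big)\Big).$$
By Theorem 1 and (2), $B=G\exp(-\frac12(1-U)(1-V)+O(\alpha^6/n))$. Combining these gives the stated formula with $nw$ in place of $\Lambda$. Changing $nw$ to $\Lambda$ costs $O(\alpha^4/n)$. Since $\alpha\le n^{1/6}$, all the errors are $O(\alpha^3/\sqrt n)$. ∎

## 8. Consequences

**Proof of Corollary 3.** We have $V\le2t^{2\varphi-1}\le2(\ell/2)^{1/3}\le(\ell+1)/2$, so $\rho\ge1/2$. Take $\alpha=2n^{\varphi-1/2}$ and $\beta=2\ell^{\varphi-1/2}$. Since $\ell\le n$, this gives $\mathcal E=O((\ell n)^{3\varphi-2})$. Apply Theorems 1 and 2, and use (2) with $U\le2s^{2\varphi-1}$. ∎

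**Proof of Corollary 4.** Apply Theorem 1 with $U=V=0$, $\alpha=\log n$ and $\beta=1$. ∎

**Proof of Corollary 5.** The ratio of the point probabilities in $\mathcal D$ and $\mathcal B$ is $B/G$. In both models, each of $\mathbf s$ and $\mathbf t$ is distributed as independent binomials conditioned on their sum being $m$. That event has probability at least $1/(\ell n+1)$, because $m$ is the mode of the sum.

The binomials have variance at least $1/2$. By Bernstein's inequality, their standardised versions have $L^k$ norm $O(k)$. Before conditioning, the Marcinkiewicz–Zygmund inequality therefore gives
$$\|U-1\|_k=O(k^{5/2}/\sqrt\ell),\qquad \|V-1\|_k=O(k^{5/2}/\sqrt n).$$
Take $k$ to be a large multiple of $\log n$. In both models, with probability $1-O(n^{-A})$, we may take $\alpha,\beta=O(\log n)$, and
$$U-1=O(\ell^{-1/2}\log^{5/2}n),\qquad V-1=O(n^{-1/2}\log^{5/2}n).$$
For such sequences, $\mathcal E=O(\log^6n/\sqrt{\ell n})$ and $\kappa=1/\rho-1=O(|V-1|/\ell)$. Hence
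$$\Phi=O\big(|\kappa|+\ell\kappa^2+\ell|\kappa||U-1|\big)=O(\log^5n/\sqrt{\ell n}).$$
Theorem 1 completes the proof. ∎

**Proof of Proposition 6.** We may assume $\omega\le\log n$. Take row sums $n/2\pm\lfloor n^{2/3}/\omega^2\rfloor$ and column sums $n/2\pm\lfloor\omega n^{2/3}\rfloor$, using each sign equally often. Then
$$U\sim4n^{1/3}\omega^{-4},\qquad V\sim4n^{1/3}\omega^2,\qquad UV^2/n\to64.$$
Theorem 1 applies with $\alpha=\sqrt U$, $\beta=\sqrt V$ and $\mathcal E=O(\omega^{-3})$. By (2),
$$\log(B/G)=-\tfrac12(1-U)(1-V)-32+o(1).$$
Now transpose the pair. This leaves $B$, $G$ and $(1-U)(1-V)$ unchanged. Since $VU^2/n\to0$, (2) shows that the transposed pair has $\Phi=-\frac12(1-U)(1-V)+o(1)$. So the transposed pair has the required property. ∎
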